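\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ls}{\mathrm{sl}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\pf}{\noindent{\bf Proof:}\ \ }
\newcommand{\epf}{\hfill$\triangleleft$\par\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Nondegenerate planes and Bethe vectors]
{Nondegenerate planes in Schubert intersections\\
and Bethe vectors in tensor products\\ of symmetric and exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe vectors of the $\ls_p$ Gaudin model are related to nondegenerate
planes in intersections of osculating Schubert varieties. Scherbak
conjectured that a generic such intersection contains no other planes,
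and stated this as a theorem for tensor products of symmetric powers of the
standard representation. Mukhin and Varchenko showed that the conjecture
fails for general highest weights.

We prove the conjecture for every tensor product of irreducible
representations with one-dimensional weight spaces, that is, of symmetric
powers, their duals and exterior powers in any combination. For generic
marked points the Bethe vectors of such a product form a basis of the
singular vectors of each weight. Among the multiples of fundamental weights
this list of representations cannot be enlarged.

For arbitrary highest weights we prove the first of the two nondegeneracy
conditions, and we give criteria which reduce the second one to products
with fewer factors.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
In \cite{S1}, Scherbak extended the theorem of Heine and Stieltjes to
equations of order $p$ and related it to the $\ls_p$ Gaudin model. Her
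correspondence concerns nondegenerate spaces of polynomials, and the question
is when all the relevant spaces are nondegenerate. We fix the notation in
Sec.~\ref{s11} and recall the known results in Sec.~\ref{s12}. The main
theorem is formulated in Sec.~\ref{s13}, and Sec.~\ref{s14} deals with other
highest weights.

\subsection{Schubert intersections and nondegenerate $p$-planes}\label{s11}
All partitions have at most $p$ parts. The {\it exponents} of a partition
$\lambda$ are the increasing numbers
$$e_l(\lambda)=\lambda_{p+1-l}+l-1,\qquad 1\le l\le p.$$
A {\it $p$-plane} is a $p$-dimensional subspace $V\subset\C[x]$. It has
{\it shape} $\mu$ if the degrees of its elements are $d_l=e_l(\mu)$. It has
{\it index} $\lambda$ at $\xi\in\C$ if the orders of its elements at $\xi$
are the $e_l(\lambda)$. The Wronskian of $V$ then has degree $|\mu|$ and
order $|\lambda|$ at $\xi$. The point $\xi$ is {\it singular} if
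$\lambda\ne0$ and {\it ordinary} otherwise.

Fix a collection of partitions $\bl=(\lambda(1),\dots,\lambda(n))$, a
partition $\mu$ with $|\mu|=\sum|\lambda(j)|$, and a point $z\in\C^n$ with
distinct coordinates. Let $\I_{\bl,\mu}(z)$ be the set of planes of shape
$\mu$ which have index $\lambda(j)$ at $z_j$ for every $j$. This is an
intersection of Schubert varieties for the osculating flags at
$z_1,\dots,z_n,\infty$, and it is finite, \cite{EH}.

Let $\Gamma_\lambda$ be the irreducible representation with Young diagram
$\lambda$, and put
$\Gamma_\bl=\Gamma_{\lambda(1)}\otimes\dots\otimes\Gamma_{\lambda(n)}$.
Counted with multiplicities, the number of points of $\I_{\bl,\mu}(z)$ equals
the dimension of the space $\Sing_\mu\Gamma_\bl$ of singular vectors of
weight $\mu$, \cite{F}. In particular, the intersection is non-empty exactly
when $\Gamma_\mu$ occurs in $\Gamma_\bl$.

For $V\in\I_{\bl,\mu}(z)$ let $V_i$ be the $i$-dimensional subspace of
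polynomials of degree at most $d_i$. Its monic Wronskian factors as
$$
W_i=Z_i\,T_{p-i},\qquad
Z_i=\prod_{j=1}^n(x-z_j)^{\lambda_{p+1-i}(j)+\dots+\lambda_p(j)},
$$
where $T_{p-i}$ is a polynomial. Following \cite{S1}, \cite{S2}, we call $V$
{\it nondegenerate} if
\begin{itemize}
\item[(N1)] none of $T_1,\dots,T_{p-1}$ vanishes at any of the points $z_j$;
\item[(N2)] $T_i$ and $T_{i+1}$ have no common root, $1\le i\le p-2$.
\end{itemize}
The roots of each $T_i$ are then simple, \cite[Proposition~3]{S1}.

\subsection{Bethe vectors}\label{s12}
The master function of the Gaudin model on $\Sing_\mu\Gamma_\bl$ depends on
variables $t^{(i)}_l$, where $1\le i\le p-1$ and $1\le l\le\deg T_i$. It is
$$
\Phi=\prod_{i,l,j}(t^{(i)}_l-z_j)^{\lambda_{i+1}(j)-\lambda_i(j)}
\prod_{i}\prod_{l<s}(t^{(i)}_l-t^{(i)}_s)^2
\prod_{i,l,s}(t^{(i)}_l-t^{(i+1)}_s)^{-1}.
$$
A {\it critical orbit} is a critical point with non-zero critical value,
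taken up to permutations of variables with the same upper index. Each critical
orbit defines a {\it Bethe vector} in $\Sing_\mu\Gamma_\bl$, which is a common
eigenvector of the Gaudin hamiltonians, \cite{ReV}. As usual, ``generic $z$''
means that $z$ lies outside a proper algebraic subset of $\C^n$.

\medskip
{\bf Theorem A}\ \ {\it {\rm (a) (\cite{S1}, \cite{MV1})} The roots of the
polynomials $T_i$ of a nondegenerate plane form a critical orbit. Every
critical orbit is formed by the roots of the $T_i$ for a unique plane in
$\I_{\bl,\mu}(z)$, and this plane satisfies {\rm (N2)}.

{\rm (b) (\cite{MTV2})} The Bethe vectors of distinct critical orbits are
linearly independent.

{\rm (c) (\cite{MTV1})} The intersection $\I_{\bl,\mu}(z)$ is transversal for
real $z$, and hence for generic $z$.}

\medskip
Call $\bl$ {\it complete} if, for generic $z$ and every $\mu$, all planes in
$\I_{\bl,\mu}(z)$ are nondegenerate. By Theorem~A, the Bethe vectors then form
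a basis of each $\Sing_\mu\Gamma_\bl$. The Conjecture of \cite{S1} amounts to
the completeness of all collections.

Completeness holds for $p=2$, \cite{SV}. Mukhin and Varchenko \cite{MV2}
proved that the Bethe vectors form a basis for products of copies of $\C^p$
and its dual, and for products of fundamental representations of $\ls_4$. See
also \cite{LMV}, where one arbitrary factor is multiplied by vector
representations. On the other hand, the Conjecture fails for $\ls_3$: the
collections $((5,3),(49))$ and $((2,1),(2,1))$ are not complete, \cite{MV3}.

Theorem~2 of \cite{S1} asserts that the Bethe vectors form a basis when all
factors are symmetric powers. The argument given there treats two symmetric
powers and then invokes the iterated singular vectors of \cite{ReV}. With
three or more factors, that construction needs Bethe vectors in
$\Gamma_\nu\otimes\Sym^m\C^p$ for all intermediate diagrams $\nu$. The first
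example of \cite{MV3} shows that such vectors need not exist. So the argument
has a gap, and we do not know of another proof in the literature. The
statement is not used below; it is a special case of our Theorem~1.

\subsection{Products of symmetric and exterior powers}\label{s13}
By a {\it Pieri partition} we mean a {\it row} $(m)$, a {\it dual row}
$(m^{p-1})$, or a {\it column} $(1^h)$, where $m\ge0$ and $1\le h\le p-1$.
The corresponding representations are $\Sym^m\C^p$, $(\Sym^m\C^p)^*$ and
$\bigwedge^h\C^p$. They are all the irreducible finite-dimensional
$\ls_p$-modules with one-dimensional weight spaces, \cite{H}.

\medskip
{\bf Theorem 1}\ \ {\it Every collection $\bl$ of Pieri partitions is
complete. Thus, for generic $z$ and every $\mu$, the intersection
$\I_{\bl,\mu}(z)$ consists of $\dim\Sing_\mu\Gamma_\bl$ nondegenerate planes,
and the Bethe vectors form a basis of $\Sing_\mu\Gamma_\bl$.}

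\medskip
The proof is completed in Sec.~\ref{s53}. It does not require Bethe vectors
in the intermediate products of two factors. Instead we show that a
degeneration present for all $z$ would define a divisor in a certain affine
cone, and that no such divisor exists.

\subsection{Other highest weights}\label{s14}
One half of the Conjecture is true without any assumption.

\medskip
{\bf Theorem 2}\ \ {\it For arbitrary $\bl$, $\mu$ and generic $z$, every
plane in $\I_{\bl,\mu}(z)$ satisfies {\rm (N1)}.}

\medskip
We deduce this from a theorem of Karp and Purbhoo \cite{KP}. For the other
half we have the following criteria. Here $\bl\setminus b$ denotes $\bl$ with
$\lambda(b)$ removed.

\medskip
{\bf Theorem 3}\ \ {\it Let $\bl$ be an arbitrary collection.

{\rm (a)} Suppose that $\lambda(b)$ is a column and $\lambda(c)$ is a Pieri
partition, $b\ne c$. If $\bl\setminus b$ and $\bl\setminus c$ are complete,
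then so is $\bl$.

{\rm (b)} Let $p=3$. If all pairs $(\lambda(b),\lambda(c))$, $b\neq c$, are
complete, then so is $\bl$.}

\medskip
By (a) and induction, to prove completeness after adjoining several columns
to any collection it suffices to do so for one column at a time. We do not
know whether (b) holds for all $p$.

Finally, the class of Pieri partitions is close to being maximal.

\medskip
{\bf Theorem 4}\ \ {\it In the following products the Bethe vectors do not
span the singular vectors, for any $z$.

{\rm (a)} $\Gamma_\lambda\otimes\Gamma_\lambda$, where $\lambda_2\ge2$ and
$\lambda$ has at most $p/2$ rows.

{\rm (b)} $\Gamma_\lambda\otimes(\Sym^m\C^p)^*$ for suitable $p$ and $m$,
where $\lambda=(w,1^{h-1})$ is any hook with $w,h\ge2$ and $|\lambda|\ge5$.}

\medskip
Together with the example $((2,1),(2,1))$ of \cite{MV3}, this covers every
Young diagram except rows, columns, $(3,1)$ and $(2,1,1)$. We leave the last
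two undecided. Applying (a) to a rectangle or to its dual (see
Sec.~\ref{s22}), we obtain a classification for each fixed $p$.

\medskip
{\bf Corollary from Theorems 1 and 4}\ \ {\it Let $\lambda=(m^h)$, where
$m\ge1$ and $1\le h\le p-1$. The Bethe vectors form a basis of the singular
vectors in all tensor powers of $\Gamma_\lambda$, for generic $z$, if and
only if $m=1$, $h=1$ or $h=p-1$.}

\bigskip\noindent
{\bf Plan of the paper}

In Sec.~\ref{s2} we describe degenerate planes by the relative position of
two flags and prove Theorem~2. Sec.~\ref{s3} treats collisions of singular
points. In Sec.~\ref{s4} we study planes with three finite singular points
and deduce Theorem~3. Collections of rows need a different argument, which is
given in Sec.~\ref{s5} together with the proof of Theorem~1. Sec.~\ref{s6}
contains the examples of Theorem~4.

\section{The relative position of two flags}\label{s2}

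\subsection{Two types of degeneration}\label{s21}
Let $a_1<\dots<a_p$ be the orders of a plane $V$ at $\xi$. Denote by
$V^k(\xi)$ the subspace of polynomials of order greater than $a_k$; it has
codimension $k$. We say that $V$ has a {\it crossing of level $i$} at $\xi$ if
$V_i\cap V^i(\xi)\ne0$.

The orders of $V_i$ at $\xi$ are $i$ of the numbers $a_l$. Hence the order of
$W_i$ is at least $a_1+\dots+a_i-i(i-1)/2$, with equality exactly when there
is no crossing of level $i$. In other words, {\it the crossings of level $i$
are the roots of $T_{p-i}$.}

For $1\le i\le p-2$, say that $\xi$ is a point
\begin{itemize}
\item of {\it type $A_i$} if $V_i\cap V^{i+1}(\xi)\neq0$;
\item of {\it type $B_i$} if $\dim\left(V_{i+1}\cap V^i(\xi)\right)\ge2$.
\end{itemize}
An ordinary point $\xi$ is of type $B_i$ if and only if a non-trivial
combination of the functionals $f\mapsto f^{(e)}(\xi)$, $0\le e<i$, vanishes
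on $V_{i+1}$.

\begin{lemma}\label{L1}
There are crossings of both levels $i$ and $i+1$ at $\xi$ if and only if $\xi$
is of type $A_i$ or $B_i$.
\end{lemma}

\pf Take non-zero $f\in V_i\cap V^i(\xi)$ and $g\in V_{i+1}\cap V^{i+1}(\xi)$.
If they are proportional, the point is of type $A_i$. Otherwise it is of type
$B_i$. The converse is immediate. \epf

We say that $\bl$ {\it excludes type $A$} if, for generic $z$, no plane in any
$\I_{\bl,\mu}(z)$ has a point of any type $A_i$; similarly for type $B$. Once
Theorem~2 is proved, completeness is the same as the exclusion of both types.

\subsection{Duality}\label{s22}
We recall the dual space of \cite{MV1}. For a basis $f_1,\dots,f_p$ of $V$ put
$$
g_l=(-1)^{p-l}\,
\frac{{\rm Wr}(f_1,\dots,f_{l-1},f_{l+1},\dots,f_p)}{{\rm Wr}(f_1,\dots,f_p)}.
$$
These rational functions span a space $V^\dagger$, which is canonically dual
to $V$, with $(g_l)$ dual to $(f_l)$. If the $f_l$ have degrees $d_l$, then
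$g_l$ has degree $p-1-d_l$. If the $f_l$ have orders $a_l$ at $\xi$, then
$g_l$ has order $p-1-a_l$. So the flags of $V^\dagger$ at $\xi$ and at
$\infty$ consist of the annihilators of the subspaces $V^k(\xi)$ and $V_k$.

Multiplication by $\prod(x-z_j)^{\lambda_1(j)}$ turns $V^\dagger$ into a plane
whose indices are the diagrams of the modules $\Gamma_{\lambda(j)}^*$. This
duality exchanges rows with dual rows and sends columns to columns. Taking
annihilators, we see that it exchanges the types $A_i$ and $B_{p-1-i}$.

\subsection{Proof of Theorem 2}\label{s23}
Let $N=|\mu|$, and let $M^\mu$ be the irreducible unitary representation of
the symmetric group $S_N$ with diagram $\mu$. For a subset
$S\subset\{1,\dots,N\}$ and a partition $\kappa$ of $|S|$, let $\Pi^\kappa_S$
be the orthogonal projector of $M^\mu$ onto its $\kappa$-isotypic component
for the permutations of $S$. Denote by $\Delta^\kappa(V)$ the Pl\"ucker
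coordinate of $V$ which corresponds to the monomials $x^{e_l(\kappa)}$.

\medskip
{\bf Theorem B} (\cite[Theorem~1.3]{KP})\ \ {\it Let $V$ have shape $\mu$ and
Wronskian $(x+y_1)\cdots(x+y_N)$. Then the operators
$$\beta^\kappa=\sum_{|S|=|\kappa|}\Pi^\kappa_S\prod_{j\notin S}y_j$$
have a common eigenvector $v\in M^\mu$ whose eigenvalues are the
$\Delta^\kappa(V)$, up to non-zero normalizing factors.}

\begin{prop}\label{P1}
If all roots of the Wronskian of $V$ are real and non-positive, then $V$ has
no crossing at $0$.
\end{prop}

\pf Let $\nu$ be the index of $V$ at $0$, let $a_l=e_l(\nu)$, and put
$q=|\nu|$. We may assume that $y_j=0$ for $j\in Q=\{1,\dots,q\}$ and $y_j>0$
otherwise. Only subsets $S\supset Q$ contribute to $\beta^\kappa$. In
particular, $\beta^\nu$ is a multiple of $\Pi^\nu_Q$. Since
$\Delta^\nu(V)\ne0$, the vector $v$ lies in the image $E$ of $\Pi^\nu_Q$.

Suppose that there is a crossing of level $i$. Let $\kappa$ be the partition
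with exponents $a_1,\dots,a_i,d_{i+1},\dots,d_p$, so that
$\nu\subset\kappa\subset\mu$. A polynomial in $V_i\cap V^i(0)$ contains none of
the corresponding monomials, hence $\Delta^\kappa(V)=0$. As $\beta^\kappa$ is
a positive combination of orthogonal projectors, $v$ is orthogonal to the
image of $\Pi^\kappa_S$ for every $S\supset Q$ with $|S|=|\kappa|$.

We use the Young basis $(v_\tau)$ of $M^\mu$, see \cite{OV}. The space $E$ is
spanned by the $v_\tau$ for which the entries $1,\dots,q$ of the standard
tableau $\tau$ fill $\nu$. Choose such a $\tau$ in which $1,\dots,|\kappa|$
fill $\kappa$. Let $E'\subset E$ be the span of the orbit of $v_\tau$ under
$S_q\times S_{N-q}$. Then $v$ is orthogonal to $E'$.

The Jucys--Murphy elements $J_k$ are diagonal in the Young basis and have
simple joint spectrum. The transposition $\sigma_k=(k,k+1)$ satisfies
$\sigma_kJ_k=J_{k+1}\sigma_k-1$ and commutes with the other $J_l$. It follows
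that $E'$ is invariant under all $J_k$, and so is spanned by Young vectors. By
Young's orthogonal form, the set of their tableaux is closed under the moves
$\sigma_k$, $k\ne q$, which keep a tableau standard. These moves connect all
tableaux occurring in $E$. Thus $E'=E$ and $v=0$, a contradiction. \epf

The pairs $(z,V)$ with $V\in\I_{\bl,\mu}(z)$ and $T_i(z_j)=0$ form a closed
subset of the product of the configuration space and a Grassmannian. Its
projection to the configuration space is closed. By Proposition~\ref{P1} and a
translation, the projection contains no real point whose largest coordinate is
$z_j$. This proves Theorem~2. \epf

An affine change of variable gives another consequence of
Proposition~\ref{P1}.

\begin{cor}\label{C1}
A plane with at most one singular point in $\C\setminus\{0\}$ has no crossing
at $0$. \hfill$\triangleleft$
\end{cor}

\section{Collisions of singular points}\label{s3}

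\subsection{The family of Schubert intersections}\label{s31}
A plane of shape $\mu$ has a unique basis
\begin{equation}\label{basis}
f_l=x^{d_l}+\sum_{k<d_l,\ k\notin\{d_1,\dots,d_p\}}c_{lk}x^k,
\qquad 1\le l\le p.
\end{equation}
So these planes form an affine space $\Omega_\mu$. The dilation which
multiplies the singular points by $\e$ multiplies $c_{lk}$ by $\e^{d_l-k}$.
Thus $\Omega_\mu$ is a cone with positive weights. Its vertex is the span of
the monomials $x^{d_l}$, and this is the only plane in $\Omega_\mu$ with
Wronskian $x^{|\mu|}$.

We will use two standard facts; for the second one see \cite{GR}.
\begin{itemize}
\item[(F1)] A homogeneous map from an affine cone with positive weights to
$\C^k$ is finite if the preimage of $0$ is the vertex.
\item[(F2)] A finite map from an irreducible $k$-dimensional variety to $\C^k$
is surjective and open in the classical topology. Hence a sequence converging
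to the image of a point $o$ lifts to a sequence converging to $o$.
\end{itemize}

Let $X^\circ$ be the set of pairs $(z,V)$, where $z$ has distinct coordinates
and $V\in\I_{\bl,\mu}(z)$. Let $X$ be its closure in $\C^n\times\Omega_\mu$.
The codimensions of the Schubert conditions add up to the dimension of the
Grassmannian, so every component of $X$ has dimension at least $n$. At each
point of $X$ the Wronskian of $V$ is $\prod(x-z_j)^{|\lambda(j)|}$. By (F1),
the map $X\to\C^n$ is finite. Therefore every component has dimension $n$,
and (F2) applies to it.

\subsection{Rescaling}\label{s32}
The next lemma is a version for planes of the asymptotic analysis in
\cite{ReV}, \cite{MV2}; nondegeneracy is not assumed. Write
$\bl_S=(\lambda(j))_{j\in S}$, and let $\e$ run through a sequence of non-zero
numbers tending to $0$.

\begin{lemma}\label{L2}
Let $(z^\e,V^\e)\in X^\circ$ tend to $(z,V)\in X$. Put $S=\{j\mid z_j=0\}$, and
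assume that $z_j^\e=\e\zeta_j$ for $j\in S$, where $\zeta$ is fixed. Let $\nu$
be the index of $V$ at $0$. Along a subsequence, the planes
$U^\e=\{f(\e x)\mid f\in V^\e\}$ tend to a plane $U\in\I_{\bl_S,\nu}(\zeta)$,
and the following holds.

{\rm (a)} If $V$ has no crossing at $0$, then $U^\e_k\to U_k$ for all $k$. If
in addition $t^\e\to0$ is a crossing of $V^\e$ of level $i$, then a
subsequence of $t^\e/\e$ tends to a crossing of $U$.

{\rm (b)} If all $\zeta_j\ne0$ and $U$ has no crossing at $0$, then
$(V^\e)^k(0)\to V^k(0)$ for all $k$.
\end{lemma}

\pf Put $a_l=e_l(\nu)$. For small $\e$ the plane $V^\e$ has a basis
$$u^\e_l=x^{a_l}+\sum_{k\notin\{a_1,\dots,a_p\}}c^\e_{lk}x^k.$$
The coefficients converge, and $c^\e_{lk}\to0$ for $k<a_l$. Let $\rho$ be the
largest of the numbers $|\e|$ and $|c^\e_{lk}|^{1/(a_l-k)}$, $k<a_l$. Then
$\rho\to0$. Along a subsequence, $\e/\rho$ has a limit $\gamma$, and the
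polynomials $\rho^{-a_l}u_l^\e(\rho x)$ tend to the basis (\ref{basis}) of a
plane in $\Omega_\nu$. The Wronskian of this plane is
$\prod_{j\in S}(x-\gamma\zeta_j)^{|\lambda(j)|}$. If $\gamma=0$, the plane is
the vertex of $\Omega_\nu$, contrary to the choice of $\rho$.

So $\gamma\ne0$, and the polynomials $\tilde u^\e_l=\e^{-a_l}u^\e_l(\e x)$ tend
to the basis (\ref{basis}) of a plane $U\in\Omega_\nu$. Schubert conditions
are closed, so the index of $U$ at $\zeta_j$ contains $\lambda(j)$. The
Wronskian shows that it equals $\lambda(j)$.

(a) Since $V_k$ is complementary to $V^k(0)$, the space $V^\e_k$ has a basis
$u^\e_l+\sum_{r>k}\eta_{lr}u^\e_r$, $l\le k$, with bounded $\eta_{lr}$. Then
$U^\e_k$ has the basis
$\tilde u^\e_l+\sum_{r>k}\eta_{lr}\e^{a_r-a_l}\tilde u^\e_r$ and tends to
$U_k$.

Let $T^\e$ and $T$ be the polynomials $T_{p-i}$ of $V^\e$ and of $U$. By what
was just proved, suitable multiples of $T^\e(\e x)$ tend to $T(x)$. Hence
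$T^\e$ has $\deg T$ roots of the form $\e(\tau+o(1))$ with $T(\tau)=0$. Since
$V$ has no crossing at $0$, the order at $0$ of the Wronskian of $V_i$ equals
the degree of the Wronskian of $U_i$. So exactly $\deg T$ roots of $T^\e$ tend
to $0$, and $t^\e$ is one of the roots just found.

(b) The point $0$ is ordinary for $U$, so $(U^\e)^k(0)$ tends to $U^k(0)$,
which is complementary to $U_k$. Hence $(U^\e)^k(0)$ has a basis
$\tilde u^\e_l+\sum_{r\le k}\eta_{lr}\tilde u^\e_r$, $l>k$, with bounded
$\eta_{lr}$. The corresponding basis
$u^\e_l+\sum_{r\le k}\eta_{lr}\e^{a_l-a_r}u^\e_r$ of $(V^\e)^k(0)$ tends to a
basis of $V^k(0)$. \epf

By (F2), every point of $X$ is the limit of a sequence as in the lemma.

\begin{cor}\label{C2}
Let $(z,V)\in X$, let $S=\{j\mid z_j=0\}$, and let $\nu$ be the index of $V$
at $0$. Then $|\nu|=\sum_{j\in S}|\lambda(j)|$ and $\Gamma_\nu$ occurs in
$\Gamma_{\bl_S}$. \hfill$\triangleleft$
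\end{cor}

\subsection{The divisor of a persistent degeneration}\label{s33}
Fix one of the types $A$, $B$, and suppose that $\bl$ does not exclude it.
Consider the triples $(z,V,t)\in X^\circ\times\C$ in which $t$ differs from all
$z_j$ and is a point of this type with subscript $i$. They form a
constructible set. By Theorem~2, for some $\mu$ and $i$ this set dominates
$\C^n$. Let $D\subset X\times\C$ be an irreducible component of its closure
which dominates $\C^n$.

As $t$ is a root of the monic polynomial $W_i$, the map $D\to\C^n$ is finite
and $\dim D=n$. By continuity, at every point of $D$,
\begin{itemize}
\item if the $z_j$ are distinct, then $T_{p-i}(t)=0$;
\item if $t$ differs from all $z_j$, then $t$ is of the given type.
\end{itemize}
The affine group of the line is connected, so it preserves $D$. Therefore
$$D_0=\{(z,V)\mid (z,V,0)\in D\}\subset X$$
is an irreducible cone of dimension $n-1$. At its generic point the $z_j$ are
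distinct and non-zero.

\begin{lemma}\label{L3}
Let $(z,V)\in D_0$ and $S=\{j\mid z_j=0\}$. If $V$ has no crossing at $0$,
then $\bl_S$ does not exclude the given type.
\end{lemma}

\pf Suppose that it does. Choose $\zeta$ so that all planes in all
$\I_{\bl_S,\nu}(\zeta)$ satisfy (N1) and have no point of this type. Choose
$z^\e\to z$ with distinct coordinates and with $z^\e_j=\e\zeta_j$ for $j\in S$.
By (F2), there are points $(z^\e,V^\e,t^\e)\in D$ tending to $(z,V,0)$.

By Lemma~\ref{L2}(a), along a subsequence $U^\e_k\to U_k$ and $t^\e/\e$ tends
to a crossing $\tau$ of $U$. By (N1), $\tau$ differs from all $\zeta_j$. Hence
$t^\e$ differs from all $z_j^\e$ and is of the given type. As $\tau$ is an
ordinary point of $U$, the flags of $U^\e$ at $t^\e/\e$ tend to the flag of $U$
at $\tau$. So $\tau$ is of the same type, a contradiction. \epf

\section{Reduction of the number of factors}\label{s4}

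\subsection{Planes with three finite singular points}\label{s41}

\begin{prop}\label{P2}
Let the finite singular points of $V$ be among the distinct points
$0,z_b,z_c$. Suppose that the indices at $z_b$ and $z_c$ are Pieri partitions;
the index at $0$ is arbitrary.

{\rm (a)} If both are rows, then $0$ is not of type $A$. If both are dual
rows, then $0$ is not of type $B$.

{\rm (b)} If one of them is a column, then $0$ is of neither type.
\end{prop}

\pf Let $a_l$ be the orders of $V$ at $0$ and $d_l$ its degrees. By duality it
suffices to consider three cases.

\smallskip
{\it Two rows, type $A_i$.} The Pieri rule, applied twice, gives
$d_i<a_{i+2}$. So no non-zero polynomial has degree at most $d_i$ and order at
least $a_{i+2}$.

\smallskip
{\it Two columns, type $A_i$.} Take $0\ne f\in V_i\cap V^{i+1}(0)$. Since
$V_i+V^i(0)\ne V$, some non-zero $g\in V^\dagger$ annihilates this sum. By
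Sec.~\ref{s22}, the degree of $g$ is at most $p-1-d_{i+1}$, and its order at
$0$ is at least $p-1-a_i$. The largest order of $V$ at $z_b$ and at $z_c$ is
$p$, so $g$ has at most simple poles there. Therefore $(x-z_b)(x-z_c)fg$ is a
non-zero polynomial. Its degree is at most $p+1+d_i-d_{i+1}\le p$, while its
order at $0$ is at least $p-1+a_{i+2}-a_i\ge p+1$. This is impossible.

\smallskip
{\it A column $(1^h)$ at $z_b$ and a row $(m)$ at $z_c$.} We show that there
are no crossings of two consecutive levels at $0$. The Pieri rules give
\begin{equation}\label{inter}
a_1\le d_1\le a_2\le d_2\le\dots\le a_p\le d_p.
\end{equation}
Consequently
$$
R(u)=\prod_{l=1}^p\frac{u-a_l}{u-d_l}=1+\sum_{l=1}^p\frac{r_l}{u-d_l},
\qquad r_l\ge0.
$$
Not all $r_l$ vanish, since $\sum d_l>\sum a_l$. So $R$ strictly decreases on
every real interval free of its poles.

Let $L$ be the monic differential operator of order $p$ with kernel $V$. Write
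$Lx^u=x^{u-p}Q(x,u)$. As $L$ is Fuchsian, $Q$ is a rational function of $x$
which is regular outside $z_b,z_c$, and
$$Q(0,u)=\prod(u-a_l),\qquad Q(\infty,u)=\prod(u-d_l).$$
The orders of $V$ at $z_c$ are $0,\dots,p-2,p-1+m$. So the Wronskian of a basis
of $V$ and one more holomorphic function has order at least $m-1$ there. Hence
$Q$ has at most a simple pole at $z_c$.

The orders of $V$ at $z_b$ are $0,\dots,p$ with $p-h$ omitted. Thus the
$p$-jets of elements of $V$ at $z_b$ form a hyperplane in the space of all
$p$-jets. Its equation has the form
$\psi(f)=f^{(p-h)}(z_b)+\dots=0$, where the dots involve lower derivatives. We
have $\psi(x^u)=z_b^{u-p+h}\Psi(u)$ for a monic polynomial $\Psi$ of degree
$p-h$.

If $\Psi(u)=0$, then $x^u-f=O((x-z_b)^{p+1})$ for some $f\in V$, and so $Lx^u$
vanishes at $z_b$. Then $Q(x,u)$ is a constant multiple of $(x-z_b)/(x-z_c)$.
Comparing the values at $0$ and $\infty$, we get
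\begin{equation}\label{bethe}
\Psi(u)=0\quad\Longrightarrow\quad
\begin{cases}
R(u)=z_b/z_c,& \text{if } u\notin\{d_1,\dots,d_p\},\\
x^u\in V,& \text{if } u\in\{d_1,\dots,d_p\}.
\end{cases}
\end{equation}

Suppose that there is a crossing of level $i$ at $0$. By (\ref{inter}),
$d_i=a_{i+1}$ and $x^{d_i}\in V$. Hence $\Psi(d_i)=0$, and $R$ is regular at
$d_i$. By (F2), Theorem~2 and a translation, $V$ is a limit of planes $V'$ of
the same shape, with the same indices at points $0,z_b',z_c'$, and without
crossings at $0$. Their polynomials $\Psi'$ have roots $u'\to d_i$. As
$x^{d_i}\notin V'$, (\ref{bethe}) gives $R(u')=z'_b/z'_c$. In the limit,
$R(d_i)=z_b/z_c$.

If there is also a crossing of level $i+1$, then $R$ has no pole on
$[d_i,d_{i+1}]$ and takes equal values at the ends. This contradicts the
monotonicity of $R$. \epf

\subsection{Removing two factors}\label{s42}

\begin{prop}\label{P3}
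Fix a type, $A$ or $B$, and let $\lambda(b),\lambda(c)$, $b\neq c$, be a pair
of partitions for which Proposition~\ref{P2} forbids this type. If
$\bl\setminus b$ and $\bl\setminus c$ exclude it, then so does $\bl$.
\end{prop}

\pf Suppose not, and consider the cone $D_0$ of Sec.~\ref{s33}. By
Corollary~\ref{C1} and Lemma~\ref{L3}, it has no point at which $z_b$ is the
only non-zero coordinate of $z$. The same holds for $z_c$. By (F1), the map
$$\pi:D_0\to\C^{n-1},\qquad (z,V)\mapsto(z_j)_{j\ne b},$$
is finite, so (F2) applies to it. Let $S=\{1,\dots,n\}\setminus\{b,c\}$. There
is a point $(z,V)\in D_0$ with $z_c=1$ and $z_j=0$ for $j\in S$. At this point
$z_b\ne0$.

The set $\pi(D_0\setminus X^\circ)$ is a proper closed cone. Choose
$\zeta=(\zeta_j)_{j\in S}$ with distinct negative coordinates so that
$(\zeta,1)$ is outside it. Then $(\e\zeta,1)$ is outside it for small
$\e\ne0$. Lift these points to points of $D_0\cap X^\circ$ tending to $(z,V)$.
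For each of the lifted planes, $0$ is of the given type. The plane $U$ of
Lemma~\ref{L2} has no crossing at $0$, by Proposition~\ref{P1}. By
Lemma~\ref{L2}(b), the point $0$ is of the given type for $V$.

If $z_b=z_c$, this contradicts Corollary~\ref{C1}. Otherwise $V$ has indices
$\lambda(b)$, $\lambda(c)$ at $z_b$, $z_c$, and we have a contradiction with
Proposition~\ref{P2}. \epf

\subsection{Proof of Theorem 3}\label{s43}
Part (a) follows from Proposition~\ref{P3} and Theorem~2.

For (b), dividing the planes by a common factor, we may assume that
$\lambda_3(j)=0$ for all $j$. By duality it suffices to exclude type $B_1$.
Suppose that it is not excluded. In terms of the basis (\ref{basis}), we have
$f_1(0)=f_2(0)=0$ on $D_0$. The function $f_3(0)$ vanishes at the vertex, and
hence on an irreducible subvariety of $D_0$ of dimension at least $n-2$.

On this subvariety all polynomials of $V$ vanish at $0$. By
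Corollary~\ref{C2}, at least two coordinates of $z$ vanish there. Since
$X\to\C^n$ is finite, the subvariety maps onto a subspace $\{z_b=z_c=0\}$.
Take a point of it at which the remaining coordinates are negative. By
Proposition~\ref{P1} and Lemma~\ref{L3}, the pair $(\lambda(b),\lambda(c))$
does not exclude type $B$. This contradicts the assumption. \epf

\section{Special Schubert intersections}\label{s5}

Proposition~\ref{P3} says nothing about type $B$ for a collection of rows. We
exclude this type by an estimate at the vertex of $D_0$.

\subsection{Extension of an inequality}\label{s51}
The following lemma is a form of McAdam's theorem on the analytic spread,
\cite{Mc}. Inequalities between rational functions are understood on a dense
Zariski open set where the functions are regular.

\begin{lemma}\label{L4}
Let $g,v_1,\dots,v_s$ be rational functions on an irreducible variety $E$,
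with the $v_k$ not all zero. Let $Y\subset E$ be a closed subset of
codimension greater than $s$. If $|g|/\max|v_k|$ is bounded near every point
of $E\setminus Y$, then it is bounded near every point of $E$.
\end{lemma}

\pf Let $\tilde E$ be the normalization of the closure of the graph of
$(v_1:\dots:v_s)$ in $E\times{\mathbb P}^{s-1}$. The map $\tilde E\to E$ is
proper, and its fibres have dimension at most $s-1$. So the preimage of $Y$
has codimension at least $2$.

Consider the open subset of $\tilde E$ where the $k$-th homogeneous coordinate
is non-zero. On it the function $g/v_k$ is locally bounded outside the
preimage of $Y$. Thus it has no polar divisor, and it is regular by normality.
These open subsets cover $\tilde E$, and the claim follows from properness.
\epf

\subsection{Rows and at most one dual row}\label{s52}

\begin{prop}\label{P4}
A collection which consists of rows and at most one dual row excludes
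type $B$.
\end{prop}

\pf Adding an empty partition changes nothing. So we may assume that
$\lambda(1)=(m^{p-1})$ with $m\ge0$, and that the other $\lambda(j)$ are rows.
Suppose that there is a cone $D_0$ of type $B_i$. With $f_l$ as in
(\ref{basis}), put
$$\varphi_l=\frac{f_l}{(x-z_1)^{m+1}},\qquad \delta_l=d_l-m-1.$$
Then $\varphi_l^{(e)}(0)$ is a rational function on $D_0$, homogeneous of
degree $\delta_l-e$. Since $\mu\supset\lambda(1)$, we have $\delta_l\ge l-2$
for $l\ge2$.

By the definition of type $B_i$, there is a non-zero functional
$$P(\varphi)=\sum_{e=0}^{i-1}P_e\,\varphi^{(e)}(0)$$
which vanishes on $\varphi_1,\dots,\varphi_{i+1}$. By Cramer's rule we can
take the $P_e$ to be rational functions on $D_0$, homogeneous of degrees
$e+\delta$ for some integer $\delta$. Consider the $s=p-i-1$ functions
$$v_l=P(\varphi_l),\qquad i+2\le l\le p.$$
They are homogeneous of degrees $\delta_l+\delta\ge i+\delta$.

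Let $Y\subset D_0$ be the set where at least $p-i+1$ coordinates of $z$ vanish.
Since $X\to\C^n$ is finite, $Y$ has codimension at least $p-i=s+1$ in $D_0$.
We claim that near every point $o=(z,V)$ of $D_0\setminus Y$,
\begin{equation}\label{est}
\max_e|P_e|\le C\max_l|v_l|
\end{equation}
for some constant $C$. Let $\nu$ be the index of $V$ at $0$.

\smallskip
{\it Case $z_1\neq0$.} By Corollary~\ref{C2}, $\Gamma_\nu$ occurs in a product
of at most $p-i$ symmetric powers, so $\nu$ has at most $p-i$ rows. Hence
$0,\dots,i-1$ are orders of $V$ at $0$. The $p\times i$ matrix
$(\varphi^{(e)}_l(0))$ is then continuous at $o$ and has rank $i$ there. It
sends $(P_e)$ to $(0,\dots,0,v_{i+2},\dots,v_p)$, and (\ref{est}) follows.

\smallskip
{\it Case $z_1=0$.} Now $\nu$ is obtained from $(m^{p-1})$ by adding at most
$p-i-1$ horizontal strips. So $\nu_{p-i}=\dots=\nu_{p-1}=m$ and $\nu_p\le m$.
Thus exactly one order of $V$ at $0$ is at most $m$, and the next ones are
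$m+1,\dots,m+i$.

Consider the linear map which sends an element of a plane to its remainder
modulo $(x-z_1)^{m+1}$. It depends continuously on the point of $X$. It has
rank one on $X^\circ$ and, as we have just seen, at $o$. So its kernel varies
continuously near $o$. Dividing elements of the kernel by $(x-z_1)^{m+1}$, we
find polynomials $h_0,\dots,h_{i-1}$ with the following properties. They
depend continuously on a point near $o$; they are combinations of the
$\varphi_l$ with bounded coefficients; and at $o$ the polynomial $h_k$ has
order $k$ at $0$.

The matrix $(h_k^{(e)}(0))$ is invertible at $o$. It sends $(P_e)$ to
$(P(h_k))$, and each $P(h_k)$ is a combination of the $v_l$ with bounded
coefficients. This gives (\ref{est}) again.

\smallskip
Since $P\neq0$, the claim shows that the $v_l$ are not all zero. By
Lemma~\ref{L4}, the estimate (\ref{est}) also holds near the vertex of $D_0$.
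Apply it to the dilations of a generic point. For small $\e$ we get
$$|\e|^{e}\,|P_e|\le C\,|\e|^{i}\max_l|v_l|,\qquad 0\le e<i.$$
Letting $\e\to0$, we find that $P=0$, a contradiction. \epf

\subsection{Proof of Theorem 1}\label{s53}
We show by induction on $n$ that every collection of Pieri partitions excludes
type $B$. For $n=1$ the only plane is spanned by powers of $x-z_1$ and has no
crossings.

Let $n\ge2$. If the collection contains a column, apply Proposition~\ref{P3}
to this column and any other member. If it contains two dual rows, apply
Proposition~\ref{P3} to them. In the remaining case apply
Proposition~\ref{P4}.

The class of Pieri partitions is invariant under duality, so type $A$ is
excluded as well. By Lemma~\ref{L1}, condition (N2) holds for generic $z$.
Condition (N1) holds by Theorem~2. The statements on the number of planes and
on the Bethe vectors follow from Theorem~A. \epf

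\section{Examples of degenerate planes}\label{s6}

For $n=2$ all choices of $z$ are affinely equivalent. By Theorem~A(a), a
single plane violating (N2) makes the number of critical orbits smaller than
$\dim\Sing_\mu\Gamma_\bl$. So to prove Theorem~4 it is enough to exhibit such
planes. Write $\theta=x\,d/dx$.

\subsection{Proof of Theorem 4(a)}\label{s61}
Let $\lambda$ have $\ell$ rows, and suppose first that $p=2\ell$. Put
$n_l=\lambda_{\ell+1-l}+l-1$ for $1\le l\le\ell$, and
$$M=(\theta-1)(\theta-3)\cdots(\theta-2\ell+1).$$
Let $V$ consist of the polynomials $f$ such that $Mf$ lies in the span of the
$(x^2-1)^{n_l}$. The operator $M$ is invertible on even polynomials. So $V$ is
a $p$-plane with degrees $1,3,\dots,2\ell-1$ and $2n_1,\dots,2n_\ell$, and its
Wronskian has degree $2|\lambda|$.

The points $\pm1$ are ordinary for $M$. Hence the orders of $V$ there are
$0,\dots,\ell-1$ and $n_1+\ell,\dots,n_\ell+\ell$. Thus $V$ has index $\lambda$
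at $\pm1$ and no other finite singular point. Since $\lambda_2\ge2$, the
degrees $2n_{\ell-1}$ and $2n_\ell$ are at least $p$. Therefore
$$x^{p-1}\in V_{p-2}\cap V^{p-1}(0),$$
and $0$ is of type $A_{p-2}$.

For $p>2\ell$, take the polynomials whose derivative of order $p-2\ell$ lies in
the plane just constructed. The indices and the last inclusion are unchanged.
\epf

\subsection{Proof of Theorem 4(b)}\label{s62}
By duality we may consider $\Gamma_\lambda^*\otimes\Sym^m\C^p$. Planes for
such products were computed in \cite{S2} and \cite{MV3}, and the construction
below extends the first counterexample of \cite{MV3}.

Put $a=w+h-2\ge4$. Let $r=1$ if $a$ is even and $r=4$ if $a$ is odd. Define
$$b=\frac{(a+1)^2-r}4,\qquad c=\frac{(a-1)^2\,b}{r},\qquad p=b+2-w.$$
These are integers, with $a<b<c$ and $p>h$. Divide the set
$K=\{0,1\}\cup\{w,\dots,c\}$ into $p$ blocks, namely $\{0,1\}$, $\{a,a+1\}$,
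$\{b+1,\dots,c\}$ and $p-3$ singletons. Let $V$ be spanned by the polynomials
$$
F_J=\sum_{k\in J}\ \frac{x^k}{\prod_{k'\in K\setminus\{k\}}(k-k')},
$$
where $J$ runs through the blocks.

The orders of $V$ at $0$ are $0,\ w,\dots,a,\ a+2,\dots,b+1$. They are the
exponents of $(w^{p-h},(w-1)^{h-1})$, which is the diagram of
$\Gamma^*_\lambda$. Comparing degrees and orders, we see that the Wronskian has
$m=|K|-p$ non-zero roots. The sum of all $F_J$ is the divided difference of the
function $k\mapsto x^k$ over $K$, so it has order $|K|-1=p-1+m$ at $x=1$. Hence
$V$ has index $(m)$ at $1$ and no further finite singular point.

Let $M$ be the product of the operators $\theta-k$ over all singletons
$\{k\}$. It has order $p-3$ and annihilates the corresponding monomials. The
binomials $MF_{\{0,1\}}$ and $MF_{\{a,a+1\}}$ have the non-zero roots
$$
\frac{a-1}{a+1}\cdot\frac bc\qquad\text{and}\qquad
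\frac{a+1}{a-1}\cdot\frac{b-a}{c-a},
$$
respectively. Both are equal to $t=r/(a^2-1)$, which is an ordinary point of
$V$. Thus the functional $f\mapsto(Mf)(t)$ vanishes on $V_{p-1}$, and $t$ is
of type $B_{p-2}$. \epf

\end{document}
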